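\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{Counting critical points of modular forms by sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of van Ittersum and Ringeling for the number of critical points of a modular form with real Fourier coefficients in a translate of the standard fundamental domain. Between its zeros, the form has monotone argument along each side of the translate, in a direction that does not depend on the form. The formula follows by counting how often this direction changes.
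\end{abstract}

\section{Introduction}
\paragraph{A valence formula for derivatives}
Let $g$ be a non-zero holomorphic modular form of weight $k>0$ for $\SL$, and let $\cF$ be the standard fundamental domain, including its cusp. By the valence formula, every translate of $\cF$ contains the same number of zeros of $g$:
\begin{equation}\label{eq:valence}
\sum_{\tau\in\gamma\cF}\frac{\nu_\tau(g)}{e_\tau}=\frac{k}{12}
\qquad\text{for all }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL.
\end{equation}
Here $\nu_\tau$ is the order of vanishing, and $e_\tau$ is $2$ on the orbit of $\ii$, is $3$ on the orbit of $\rho=e^{2\pi\ii/3}$, and is $1$ elsewhere. The corresponding count for $g'=\mathrm{d}g/\mathrm{d}\tau$,
\[
N_\lambda(g'):=\sum_{\tau\in\gamma\cF}\frac{\nu_\tau(g')}{e_\tau},
\qquad \lambda=\gamma^{-1}(\infty)=-\frac dc,
\]
does vary with $\gamma$, though by periodicity only through $\lambda$. For the discriminant $\Delta$ it amounts to counting zeros of $E_2$, which were located in \cite{IJT14,WY14}. Gun and Oesterl\'e \cite{GO22} treated the Eisenstein series of weight $k\geq4$, and Bonk \cite{Bon25} studied the lowest weights by conformal mapping.

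\paragraph{The theorem of van Ittersum and Ringeling}
The general answer involves the zeros of $g$ on the boundary of $\cF$, taken \emph{without} multiplicity. Let $C(g)$ be the sum of $1/e_z$ over the zeros $z=e^{\ii\theta}$ with $\frac\pi2\leq\theta\leq\frac{2\pi}3$. Let $L(g)$ be the number of zeros $-\frac12+\ii y$ with $\frac{\sqrt3}2<y\leq\infty$, where $y=\infty$ stands for the cusp. The following is the main theorem of \cite{IR24}.

\begin{thm}[van Ittersum--Ringeling]\label{thm:main}
If $g$ has real Fourier coefficients, then
\[
N_\lambda(g')=\frac k{12}+
\begin{cases}
\phantom{-}C(g)+\frac13\delta_{g(\rho)=0} & 1<|\lambda|\leq\infty,\\
-C(g) & \frac12<|\lambda|<1,\\
-C(g)+L(g) & |\lambda|<\frac12.
\end{cases}
\]
\end{thm}

The only earlier proof we know is the one in \cite{IR24}. It removes a modular factor from $g'$ and applies a formula for irreducible quasimodular forms of depth~$1$. That formula rests on a computation of $N_\infty$ by cases according to the weight modulo~$12$, and on a computation of $N_\lambda+N_{-1/\lambda}$ that follows an equivariant function (as in \cite{SS12,GO22}) along the boundary of $\cF$.

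We prove Theorem~\ref{thm:main} directly. If $\arg g$ has non-zero derivative along every side of a curved polygon with convex corners, the signs of these derivatives determine the difference between the numbers of zeros of $g'$ and of $g$ inside (Lemma~\ref{lem:count}). On the three sides of $\gamma\cF$ the signs are those of
\[
\tfrac12+\lambda,\qquad \lambda^2-1,\qquad \tfrac12-\lambda
\]
(Lemma~\ref{lem:signs}), which explains the three ranges in the theorem. All weights and all multiplicities are handled at once, and no variation of the argument along a side has to be evaluated. Besides \eqref{eq:valence}, we use only the argument principle and the fact that the tangent of a simple closed curve turns once.

Both lemmas have predecessors. Lemma~\ref{lem:count} is a planar form of the index formula for vector fields on a domain with boundary \cite{Mor29}; see \cite{JM21,BPP24} for recent variants. Its proof adapts the usual proof of Macdonald's theorem, which says that a holomorphic function has one more zero than its derivative inside a level curve of its modulus (see \cite[Chapter~III]{Tit39}). Lemma~\ref{lem:signs} starts from the fact, used by Rankin and Swinnerton-Dyer \cite{RSD70}, that $\tau^{k/2}g(\tau)$ is real on the unit circle. The resulting constraint on the derivative, for $\lambda=\infty$, is already exploited in \cite[\S\S2.5--2.8]{GO22} and \cite[Section~3]{IR24}. Our contribution is to read off the signs on every translate and to observe that they suffice for the count.

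\paragraph{A further result}
Theorem~\ref{thm:main} leaves out $\lambda=\pm\frac12$ and $\lambda=\pm1$. Our argument applies to these values in pairs.

\begin{prop}\label{prop:pairs}
If $g$ has real Fourier coefficients, then
\[
N_{1/2}(g')+N_{-1/2}(g')=\frac k6-2C(g)+L(g),\qquad
N_{1}(g')+N_{-1}(g')=\frac k6+\frac13\delta_{g(\rho)=0}.
\]
\end{prop}

The second sum also falls under the formula for $N_\lambda+N_{-1/\lambda}$ in \cite[Section~5]{IR24}. We do not revisit the results of that paper on general quasimodular forms.

\paragraph{Contents}
Section~\ref{sec:setup} fixes the conventions and proves the two lemmas. Theorem~\ref{thm:main} is proved for $\lambda=\infty$ in Section~\ref{sec:inf} and, independently, for finite $\lambda$ in Section~\ref{sec:fin}, which ends with the proof of Proposition~\ref{prop:pairs}.

\section{Set-up: the argument along the boundary}\label{sec:setup}
From now on $g=\sum_{j\geq0}a_jq^j$, with $q=e^{2\pi\ii\tau}$, has real coefficients. We fix $\gamma$ and put
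\[
G(\tau):=g(\gamma\tau)=(c\tau+d)^k g(\tau)
\]
for $\tau$ in the upper half plane $\hh$. Thus $G$ and $g$ have the same zeros in $\hh$.

\paragraph{The fundamental domain}
The region $\{\tau\in\hh : |\tau|>1,\ |\Re\tau|<\frac12\}$ is bounded by a left half-line $\cL$, a circular arc $\cC$ and a right half-line $\cR$, each taken with its endpoints in $\hh$. We orient them positively: $\cL$ runs down to $\rho$, then $\cC$ runs to $\rho+1$, and $\cR$ runs up. The set $\cF$ consists of this region, $\cL$, the closed left half of $\cC$, and $\ii\infty$.

Let $m$ and $n$ be the numbers of distinct zeros of $g$ on $\cL\setminus\{\rho\}$ and on $\cC\setminus\{\rho,\rho+1\}$. By periodicity, $m$ is also the number on $\cR\setminus\{\rho+1\}$. Put $\delta=1$ if $g(\rho)=0$ and $\kappa=1$ if $a_0=0$; otherwise let them be $0$. Since $g(-\overline\tau)=\overline{g(\tau)}$, the zeros on $\cC$ are symmetric about $\ii$, so
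\begin{equation}\label{eq:CL}
C(g)=\frac n2+\frac\delta3,\qquad L(g)=m+\kappa.
\end{equation}

\paragraph{The counting function}
Subtracting \eqref{eq:valence} from the definition of $N_\lambda$ gives
\begin{equation}\label{eq:diff}
N_\lambda(g')-\frac k{12}=\sum_{\tau\in\cF}\frac{\nu_{\gamma\tau}(g')-\nu_{\gamma\tau}(g)}{e_\tau}.
\end{equation}
For $\tau\in\hh$ the numerator equals $\nu_\tau(G')-\nu_\tau(G)$, by the chain rule. In particular, a zero of $g$ in $\hh$ contributes $-1/e_\tau$, whatever its multiplicity.

At the cusp we follow \cite[Section~2]{IR24}: the order of $g'$ at $\gamma(\ii\infty)$ is the first index $j$ whose term is not identically zero in
\[
(c\tau+d)^{-k-2}g'(\gamma\tau)=\sum_{j\geq0}a_j\Bigl(2\pi\ii j+\frac{kc}{c\tau+d}\Bigr)q^j.
\]
If $c\neq0$, this is the first $j$ with $a_j\neq0$. So for finite $\lambda$ the cusp contributes $0$ to \eqref{eq:diff}.

\paragraph{Rising and falling sides}
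By a \emph{polygon} we mean the inside of a Jordan curve made of finitely many compact smooth arcs, its \emph{sides}, with all interior angles strictly between $0$ and $\pi$. One side and one vertex are allowed. We parametrize the boundary by arc length as $z(t)$, with the positive orientation. The theorem of turning tangents \cite{Hop35} says that the unit tangent $\dot z$, rotated counterclockwise through the exterior angle at each vertex, winds once around $0$.

Let $F$ be holomorphic near a side and non-zero on it. The side \emph{rises} for $F$ if
\[
\frac{\mathrm d}{\mathrm dt}\arg F(z(t))=\Im\Bigl(\frac{F'(z)}{F(z)}\,\dot z\Bigr)
\]
is positive on the whole side, endpoints included. It \emph{falls} if this quantity is negative on the whole side. In either case $F'$ has no zero on it.

\begin{lem}\label{lem:count}
Let $F$ be holomorphic near the closure of a polygon $\Omega$, each side of which rises or falls for $F$. Let $M$ be the number of vertices at which a rising side is followed by a falling side. Then
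\[
\sum_{z\in\Omega}\bigl(\nu_z(F')-\nu_z(F)\bigr)=M-1.
\]
\end{lem}

\begin{proof}
Follow $w=\dot z\,F'(z)/F(z)$ around the boundary, rotating $\dot z$ at the vertices as above. This gives a loop in $\mathbb C\setminus\{0\}$. By the argument principle and the theorem of turning tangents, its winding number is the sum in the statement plus~$1$.

Now count its crossings of the negative real axis. Along a side, $w$ is never real. At a vertex, $w$ rotates counterclockwise by less than $\pi$, so it crosses the negative real axis exactly when it starts in the upper half plane and ends in the lower one. There are thus $M$ crossings, all counterclockwise, and the winding number is~$M$.
\end{proof}

\begin{lem}\label{lem:signs}
Away from the zeros of $g$, the derivative of $\arg G$
\begin{enumerate}
\item[\upshape(i)] along $\cC$ has the sign of $\lambda^2-1$, and is positive if $\lambda=\infty$;
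\item[\upshape(ii)] along $\cL$ has the sign of $\frac12+\lambda$, and along $\cR$ that of $\frac12-\lambda$, if $\lambda\neq\infty$;
\item[\upshape(iii)] is negative along every sufficiently small clockwise circle centred at a zero of $g$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\tau=e^{\ii\theta}$ we have $\overline{g(\tau)}=g(-1/\tau)=\tau^kg(\tau)$, so $\tau^{k/2}g(\tau)$ is real. Hence
\[
\frac{\mathrm d}{\mathrm d\theta}\arg G=k\Re\frac{c\tau}{c\tau+d}-\frac k2=\frac{k\,(c^2-d^2)}{2\,|c\tau+d|^2},
\]
and $\theta$ decreases along $\cC$.

(ii) For $\tau=x+\ii y$ with $x=\pm\frac12$, both $q$ and $g(\tau)$ are real. Hence
\[
\frac{\mathrm d}{\mathrm dy}\arg G=k\Re\frac1{\tau-\lambda}=\frac{k\,(x-\lambda)}{|\tau-\lambda|^2},
\]
and $y$ decreases along $\cL$ and increases along $\cR$.

(iii) On $\tau=\tau_0+\epsilon e^{-\ii t}$ the derivative is $-\Re\bigl((\tau-\tau_0)G'/G\bigr)=-\nu_{\tau_0}(g)+O(\epsilon)$.
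\end{proof}

To \emph{indent} a region is to remove a closed disc of small radius $\epsilon$ about each zero of $g$ on its boundary. The new sides, the \emph{indentations}, fall by (iii). They meet the old sides at interior angles that tend to $\frac\pi2$ as $\epsilon\to0$. We always take $\epsilon$ so small that the discs are disjoint and contain no zeros of $G$ or $G'$ other than their centres.

\section{Critical points in the standard fundamental domain \texorpdfstring{$(\lambda=\infty)$}{}}\label{sec:inf}
Here $G=g$, and we glue $\cL$ to $\cR$ by passing to the variable $q$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\lambda=\infty$]
Indent the periodic region lying above the arcs $\cC+\mathbb Z$. Its image in the $q$-plane, together with $q=0$, is a polygon $\Omega$. Indeed, $\tau\mapsto q$ is conformal, and the only possible vertex not on an indentation is the image of $\rho$, where the angle is $\frac{2\pi}3$.

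Write $g(\tau)=F(q)$. By Lemma~\ref{lem:signs}, the sides coming from $\cC$ rise for $F$ and the $n+\delta$ indentations fall. So $M=n+\delta$, and by Lemma~\ref{lem:count} the number of zeros of $F'$ in $\Omega$ minus that of $F$ is $n+\delta-1$. Since $g'=2\pi\ii\,qF'(q)$ has one further zero at $q=0$, the points of $\cF\setminus\cC$, cusp included, contribute $n+\delta$ to \eqref{eq:diff}.

On $\cC$, Lemma~\ref{lem:signs}(i) shows that $g'$ can vanish only where $g$ does. The points of $\cF\cap\cC$ therefore contribute $-C(g)$. By \eqref{eq:CL},
\[
N_\infty(g')-\frac k{12}=n+\delta-C(g)=C(g)+\frac\delta3.\qedhere
\]
\end{proof}

\begin{exmp}
For $g=E_4E_6\Delta$ we have $k=22$ and $n=\delta=1$, so $N_\infty(g')=3$. One zero of $g'$ is the cusp. Rolle's theorem supplies the other two, one on the vertical half-line above $\rho$ and one on that above $\ii$.
\end{exmp}

\section{Critical points in other fundamental domains \texorpdfstring{$(\lambda<\infty)$}{}}\label{sec:fin}
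For finite $\lambda$ we keep the variable $\tau$ and cut off the cusp.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\lambda\neq\infty$]
Along a horizontal segment across $\cF$ at height $y$, run from right to left, the derivative of $\arg G$ is
\[
-\Im\Bigl(\frac{g'(\tau)}{g(\tau)}+\frac k{\tau-\lambda}\Bigr)
=-2\pi\,\nu_{\ii\infty}(g)+\frac{ky}{|\tau-\lambda|^2}+O(e^{-2\pi y}).
\]
For all large $y$, the segment therefore falls if $\kappa=1$ and rises if $\kappa=0$. In particular, $G$ and $G'$ have no zeros high up in $\cF$. Cut the interior of $\cF$ off at such a height, call the new side the \emph{top}, and indent. We obtain a polygon that contains all zeros of $G$ and $G'$ in the interior of $\cF$.

As $|\lambda|\neq\frac12,1$, Lemma~\ref{lem:signs} shows that every side rises or falls, and that on $\cL\cup\cC$ the function $G'$ can vanish only where $g$ does. In \eqref{eq:diff}, the interior of $\cF$ thus contributes $M-1$, the boundary points in $\hh$ contribute $-m-C(g)$, and the cusp contributes $0$:
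\begin{equation}\label{eq:M}
N_\lambda(g')-\frac k{12}=M-1-m-C(g).
\end{equation}
It remains to find $M$. In each case below some side falls, so $M$ is the number of connected components of the rising part of the boundary.

\medskip\noindent\emph{The case $|\lambda|>1$.}
The arc $\cC$ and one vertical side rise, and the other vertical side falls. The two rising sides form a path, which is interrupted by $m+n+\delta$ indentations. (An indentation at the far end of $\cC$ only shortens it.) The top lies between this path and a falling side, so it does not affect the count. Hence $M=m+n+\delta+1$, and \eqref{eq:M} equals $n+\delta-C(g)=C(g)+\frac\delta3$.

\medskip\noindent\emph{The case $\frac12<|\lambda|<1$.}
One vertical side rises, while the other and $\cC$ fall. The rising side is interrupted by $m$ indentations, and again the top does not affect the count. Hence $M=m+1$, and \eqref{eq:M} equals $-C(g)$.

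\medskip\noindent\emph{The case $|\lambda|<\frac12$.}
Both vertical sides rise and $\cC$ falls. Each vertical side is cut into $m+1$ pieces, and the top joins the two uppermost pieces into one component exactly when $\kappa=0$. Hence $M=2m+\kappa+1$, and \eqref{eq:M} equals $m+\kappa-C(g)=L(g)-C(g)$.
\end{proof}

\begin{exmp}
For $g=\Delta$ there are no indentations and the top falls, so $M=1,1,2$ in the three cases. As $\Delta'=2\pi\ii\,\Delta E_2$, we recover that $E_2$ has no zero in $\gamma\cF$ in the first two cases, and exactly one in the third.
\end{exmp}

\paragraph{The remaining values of $\lambda$}
If $|\lambda|\in\{\frac12,1\}$, one of the signs in Lemma~\ref{lem:signs} is zero. We move the side in question into the interior by attaching the neighbouring domain.

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Take $\lambda=\frac12$ and $\sigma\tau=\tau+1$, or $\lambda=1$ and $\sigma\tau=-1/\tau$. In both cases $(\gamma\sigma)^{-1}(\infty)=-\lambda$. Since $G(\sigma\tau)=g(\gamma\sigma\tau)$, the signs for $G$ on the sides of $\sigma\cF$ are given by Lemma~\ref{lem:signs} with $-\lambda$ in place of $\lambda$.

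Cut $\cF$ off as above, join it to its image under $\sigma$ along the common side, and indent. The angles created at $\rho$ or $\rho+1$ are $\frac{2\pi}3$, so this is a polygon; for $\lambda=\frac12$ the two tops form a single side. Now add the identities \eqref{eq:diff} for $\gamma$ and $\gamma\sigma$. Each inner point of the common side is counted with total weight $1$, so the interior of the joined domains contributes $M-1$.

For $\lambda=\frac12$, the sides $\cL$ and $\sigma\cR$ rise, while $\cC$ and $\sigma\cC$ fall. As in the third case above, $M=2m+\kappa+1$. The boundary points contribute $-m-2C(g)$, and the total is $L(g)-2C(g)$.

For $\lambda=1$, the sides $\cL$ and $\sigma\cR$ rise and meet at $\rho$, while $\sigma\cL$ and $\cR$ fall. Each top lies between a rising and a falling side, so $M=2m+\delta+1$. The boundary points contribute $-2(m+\frac\delta3)$, and the total is $\frac\delta3$.
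\end{proof}

\end{document}
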